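\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\zz}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\af}{{\bf A}^1}
\newcommand{\ua}{\underline{a}}
\newcommand{\qa}{Q_{\ua}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\begin{center}
{\Large\bf Complements of quadrics and the\\[1mm]
Orlov--Vishik--Voevodsky exact sequence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm
\tableofcontents

\section{Introduction}
Let $k$ be a field of characteristic different from $2$ and let
$\ua=\{a_1,\dots,a_n\}$, $n\ge 1$, be a symbol in $K^M_n(k)/2$. Orlov,
Vishik and Voevodsky \cite{OVV} determined the annihilator of $\ua$ and
the ideal generated by $\ua$ in terms of the norm quadric $\qa$. The
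annihilator is generated by norms from the points of $\qa$ of degree at
most $2$. The ideal consists of the elements which vanish over $k(\qa)$.
We give a simpler proof of this result (Theorem \ref{final}).

The proof in \cite{OVV} starts from the norm residue theorem and the
Milnor operations $Q_j$, and needs three further ingredients. The first
is the Rost motive, a direct summand of the motive of $\qa$, together
with its distinguished triangle \cite[\S4]{V2}. The second is Voevodsky's
vanishing theorem for Margolis homology, which rests on a homotopical
construction of the degree map and on characteristic numbers
\cite[\S\S2--3]{V2}. The third is a Riemann--Roch argument on
hyperelliptic curves in a quadric, which gives the bound on the degrees
of the points. The later treatments \cite{MS} and \cite{WZ}, which include
odd primes, follow the same motivic method.

We use none of these three ingredients. In Section \ref{two} the first two
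are replaced by the Gysin sequence of a quadric in a projective space. The
complement of the quadric carries the class $u$ of a double cover and the
hyperplane class $v$. We multiply a cohomology class by $u$, write the
product as a polynomial in $v$, and look at the leading coefficient. In
Section \ref{three} the third ingredient is replaced by an induction over
the points of the affine line. As in \cite{OVV}, the norm residue theorem
is taken as known. Rost motives and Margolis homology do occur in its
proof, but we need only its statement. No result of \cite{OVV} is assumed.

From \cite{OVV} we keep the plan of applying $Q_{n-2}\cdots Q_0$ to the
cohomology of a \v{C}ech simplicial scheme, Lemma \ref{low} with its
proof, and a dimension count in Section \ref{three}. Lemma \ref{inj} and
Proposition \ref{mu} also have counterparts there; it is their proofs that
are different. The motivic cohomology of the complement of a split quadric
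was computed by Dugger and Isaksen \cite{DI}, and Lemma \ref{basis} is a
relative form of their result. The idea of computing over the \v{C}ech
scheme of an orthogonal torsor comes from Smirnov and Vishik \cite{SV}. Our
leading coefficients play the part of the contracting homotopy in
\cite[\S3]{V2}, and of Vishik's classes dual to the Milnor operations
\cite{Vi}. The induction in Section \ref{three} is modelled on the
classical proofs of Springer's theorem and of Knebusch's norm principle
\cite[Ch.~VII]{Lam}.

\section{The exact sequence via complements of quadrics}\label{two}
Put $m=2^{n-1}$. Let
$\varphi=\langle 1,-a_1\rangle\otimes\dots\otimes\langle 1,-a_n\rangle$
be the Pfister form of $\ua$, defined on a space $V$ of dimension $2m$. The
norm quadric $\qa\subset\PP^m$ is given by the subform
$$
\bigl(\langle 1,-a_1\rangle\otimes\dots\otimes\langle 1,-a_{n-1}\rangle\bigr)
\perp\langle -a_n\rangle .
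$$
By classical results of Pfister \cite[Ch.~X]{Lam} and of Elman and Lam
\cite{EL}, the following conditions on an extension $F/k$ are equivalent:
$\qa$ has an $F$-point; $\varphi_F$ is isotropic; $\varphi_F$ is
hyperbolic; $\ua=0$ in $K^M_n(F)/2$. When they hold we call $F$ a
\emph{splitting field}. We first prove the form of the exact sequence which
involves all closed points.

\begin{theorem}\label{main}
If $k$ is perfect, the sequence
\begin{equation}\label{seq}
\bigoplus_{x\in(\qa)_{(0)}}K^M_*(k(x))/2\to K^M_*(k)/2
\stackrel{\cdot\ua}{\to}K^M_{*+n}(k)/2\to K^M_{*+n}(k(\qa))/2,
\end{equation}
in which the first arrow is the sum of the norm maps, is exact.
\end{theorem}

Let $N$ be the image of the first arrow. By transitivity of norms, it
contains the norms from all finite splitting fields. Over any $k$ the
sequence is a complex, by the projection formula and because all residue
fields of $\qa$ are splitting fields. If $k$ is itself a splitting field,
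the first arrow is onto and the last one is injective, since $\qa$ is
rational. So we assume in the rest of this section that $k$ is perfect,
$\varphi$ is anisotropic and $\ua\neq0$.

The plan is to embed the kernel of the last arrow in a module which is
generated by the image $\mu$ of $\ua$, and to show that the annihilator of
$\mu$ lies in $N$. Both the embedding and these properties of $\mu$ will
come from Lemma \ref{lead}.

We write $H^{p,q}$ for motivic cohomology with coefficients $\zz/2$ and $H$
for the whole bigraded ring, which is commutative. All classes are taken to
be bihomogeneous. The \emph{level} of a class in $H^{p,q}$ is $p-q$. Besides
homotopy invariance, the projective bundle theorem, the Gysin sequence and
the equality $H^{i,i}(\Spec k)=K^M_i(k)/2$ (see \cite{MVW}), we use the
following facts.

\begin{itemize}
\item[(A)] For a smooth variety $S$ one has $H^{p,q}(S)=0$ if $q<0$, if
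$p>2q$, or if $p-q>\dim S$ \cite[3.6, 19.3]{MVW}. If $S$ is also
projective, the push-forward to $\Spec k$ of a class of level $\dim S$ is
a sum of norms from closed points of $S$. This follows from the Gersten
resolution; see \cite[\S1]{WZ}.

\item[(B)] (The norm residue theorem \cite[\S\S6--7]{V2}.) Let $\pi$ be the
morphism from the \'etale site to the Nisnevich site. The natural map
$\zz/2(q)\to {\bf R}\pi_*\zz/2$ identifies $\zz/2(q)$ with
$\tau_{\le q}{\bf R}\pi_*\zz/2$. In particular
$K^M_*(F)/2=H^*_{et}(F,\zz/2)$ for fields $F/k$.

\item[(C)] (Milnor operations \cite[\S\S12--13]{V1}.) There are natural
additive operations $Q_j$, $j\ge 0$, of bidegree $(2^{j+1}-1,2^j-1)$ on the
cohomology of smooth simplicial schemes. They satisfy
$$
Q_j(xy)=Q_j(x)y+xQ_j(y)+\sum c_{I,J}\,Q_I(x)Q_J(y),
$$
where $I$ and $J$ run over the nonempty subsets of $\{0,\dots,j-1\}$, $Q_I$
is the composition of the $Q_i$ with $i\in I$, and $c_{I,J}\in H(\Spec k)$.
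Let $W$ be a vector space. On $(W-0)/\pm1$, let $u\in H^{1,1}$ be the class
of the double cover $W-0$, and let $v\in H^{2,1}$ be the pull-back of the
hyperplane class of $\PP(W)$. Then $Q_j(u)=v^{2^j}$.
\end{itemize}

The operation $Q_j$ raises the level by $2^j$. By (A), all the $Q_j$ vanish
on $K^M_*(k)/2$ and on the powers of $v$. By the product formula they
therefore commute with multiplication by these classes.

Let $\check C(S)$ be the \v{C}ech simplicial scheme of a smooth variety $S$,
with terms $S^{i+1}$. Its stalk at a henselian local scheme with residue
field $F$ is contractible if $S(F)\ne\emptyset$, and is empty otherwise. Put
$$
\X=\check C(\qa),\qquad R=H(\X),
$$
and let $R^d$ be the part of $R$ of level $d$.

\begin{lemma}\label{low}
One has $R^0=K^M_*(k)/2$. The map to \'etale cohomology identifies the
$R^0$-module $R^1$ with the kernel of $K^M_*(k)/2\to K^M_*(k(\qa))/2$.
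\end{lemma}
\begin{proof}
The map $\X\to\Spec k$ is an equivalence locally in the \'etale topology,
so $H^*_{et}(\X,\zz/2)=K^M_*(k)/2$. By (B), the cone of
$\zz/2(q)\to {\bf R}\pi_*\zz/2$ begins in degree $q+1$ with the sheaf
${\mathcal H}={\bf R}^{q+1}\pi_*\zz/2$. This gives
$H^{q,q}(\X)=K^M_q(k)/2$ and an exact sequence
$$
0\to H^{q+1,q}(\X)\to K^M_{q+1}(k)/2\to H^0(\X,{\mathcal H}).
$$
The last group is contained in $H^0(\qa,{\mathcal H})$, which embeds in the
generic stalk $K^M_{q+1}(k(\qa))/2$ \cite[11.1]{MVW}. The identification is
$R^0$-linear because the map to \'etale cohomology respects products.
\end{proof}

For $1\le r\le 2m-1$ choose a linear subspace $\PP^r\subset\PP(V)$. Let
$X_r\subset\PP^r$ be the quadric $\varphi=0$ and let $A_r$ be its
complement. Since $\varphi$ is anisotropic, $X_r$ is smooth of dimension
$r-1$. Every $A_r$ lies in
$$
A=A_{2m-1}=\{\varphi=1\}/\pm1\ \subset\ (V-0)/\pm1 .
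$$
So it carries the classes $u$ and $v$ of (C), which have levels $0$ and $1$.

All residue fields of $X_r$ are splitting fields. Hence $\X\times X_r\to X_r$
is an equivalence on stalks, and $H(\X\times X_r)=H(X_r)$. The Gysin triangle
of $X_r\subset\PP^r$, tensored with the motive of $\X$, thus gives an exact
sequence
\begin{equation}\label{gysin}
H^{p-2,q-1}(X_r)\to H^{p,q}(\X\times\PP^r)\to H^{p,q}(\X\times A_r)
\to H^{p-1,q-1}(X_r),
\end{equation}
where $H(\X\times\PP^r)=R[v]/(v^{r+1})$. In an expression $cv^r+\cdots$ the
dots will always stand for an $R$-linear combination of $1,v,\dots,v^{r-1}$.

\begin{lemma}\label{lead}
\begin{enumerate}
\item[(1)] If $p-q=r$ or $p=2q$, every class in $H^{p,q}(\X\times A_r)$ has
the form $cv^r+\cdots$ with $c\in R$.
\item[(2)] Suppose that $cv^r+\cdots=0$ on $\X\times A_r$, where $c\in R^d$.
If $d>0$ then $c=0$. If $d=0$ then $c\in N$.
\end{enumerate}
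\end{lemma}
\begin{proof}
In (1), the last group of (\ref{gysin}) vanishes by (A). In (2), the
polynomial has level $r+d$, so it is the push-forward to $\PP^r$ of a class
$\xi\in H(X_r)$ of level $r+d-1=\dim X_r+d$. If $d>0$ then $\xi=0$ by (A).
If $d=0$, we note that the coefficient $c$ of $v^r$ is the push-forward of
$\xi$ to $\Spec k$. By (A) it is a sum of norms from closed points of $X_r$,
and so it lies in $N$.
\end{proof}

\begin{lemma}\label{inj}
The $R^0$-linear map $D=Q_{n-2}\cdots Q_0:R^1\to R^m$ is injective.
\end{lemma}
\begin{proof}
For $n=1$ the map $D$ is the identity. In general, let $0\le j\le n-2$ and
$r=2^j$. We have to show that $Q_j:R^r\to R^{2r}$ is injective. Let
$z\in R^r$ satisfy $Q_j(z)=0$. By Lemma \ref{lead}(1),
$$
uz=cv^r+\cdots\quad\text{on }\X\times A_r,\qquad c\in R^0 .
$$
Apply $Q_j$ to both sides. On the right it acts on the coefficients, and
$Q_j(c)=0$, so only powers of $v$ below $v^r$ remain. On the left we use the
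product formula. Here $Q_j(u)=v^r$, while each $Q_I(u)$ is either $v^{2^i}$
with $i<j$ (if $I=\{i\}$) or zero (if $|I|>1$). We obtain
$zv^r+\cdots=0$, and $z=0$ by Lemma \ref{lead}(2).
\end{proof}

Let $\gamma\in H^{n,n-1}(\X)$ be the class which corresponds to $\ua$ under
Lemma \ref{low}, and put
$$
\mu=D(\gamma)\in H^{2m-1,m-1}(\X).
$$
Since $\ua\ne0$, Lemma \ref{inj} shows that $\mu\neq0$. To find the leading
coefficient of $u\mu$ we use the fact that $\varphi$ becomes hyperbolic as
soon as it becomes isotropic.

\begin{lemma}\label{basis}
The classes $v^l$ and $uv^l$, $0\le l<m$, form a basis of the $R$-module
$H(\X\times A)$.
\end{lemma}
\begin{proof}
Let $W$ be a space of dimension $m$, and let $Y$ be the smooth variety of
isometries between $\varphi$ and the hyperbolic form $(w,f)\mapsto f(w)$ on
$W\oplus W^*$. It has points exactly over the splitting fields. So both
projections of $\X\times\check C(Y)$ are equivalences on stalks, and we may
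replace $\X$ by $\check C(Y)$. Our classes define a morphism from the motive
of $A$ to a sum of Tate motives. By the spectral sequence of a simplicial
scheme, it is therefore enough to show that they form a basis of
$H(S\times A)$ over $H(S)$ for each term $S=Y^{i+1}$.

Over such an $S$ we may identify $\varphi$ with the hyperbolic form. Then
$(w,f)\mapsto w$ makes $A=\{f(w)=1\}/\pm1$ a bundle of affine spaces over
$(W-0)/\pm1$, compatibly with $u$ and $v=Q_0(u)$. The base is the complement
of the zero section in the line bundle ${\mathcal O}(-2)$ on $\PP^{m-1}$,
whose Euler class is zero modulo $2$. The Gysin sequence of the zero section
thus reads
$$
0\to H(S)[v]/(v^m)\to H(S\times A)\stackrel{\partial}{\to}H(S)[v]/(v^m)\to0 .
$$
Locally the double cover is given by the square root of a fibre coordinate,
so $\partial(u)=1$. Since $\partial$ is $H(S)[v]$-linear, the lemma follows.
\end{proof}

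\begin{lemma}\label{relation}
On $\X\times A_m$ one has $u\mu=v^m+\cdots$.
\end{lemma}
\begin{proof}
It suffices to prove this on $\X\times A$. The class $u\mu$ has bidegree
$(2m,m)$, so it is a polynomial in $v$ by Lemma \ref{lead}(1). There is no
cohomology of negative weight, hence $u\mu=cv^m+\cdots$ with
$c\in H^{0,0}(\X)=\zz/2$. If $c$ were zero, this would be a nontrivial
$R$-linear relation between $u$ and $1,v,\dots,v^{m-1}$, contrary to Lemma
\ref{basis}.
\end{proof}

\begin{proposition}\label{mu}
Multiplication by $\mu$ maps $R^0$ onto $R^m$, and its kernel in $R^0$ is
contained in $N$.
\end{proposition}
\begin{proof}
We work on $\X\times A_m$. Let $y\in R^m$. By Lemma \ref{lead}(1) we have
$uy=cv^m+\cdots$ with $c\in R^0$. By Lemma \ref{relation},
$$
0=y(u\mu)-\mu(uy)=(y-c\mu)v^m+\cdots,
$$
so $y=c\mu$ by Lemma \ref{lead}(2). Next, let $b\in R^0$ satisfy $b\mu=0$.
Then $0=b(u\mu)=bv^m+\cdots$, so $b\in N$ by Lemma \ref{lead}(2).
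\end{proof}

We can now prove Theorem \ref{main}. By Lemma \ref{low}, an element of the
kernel of the last arrow of (\ref{seq}) corresponds to a class $h\in R^1$.
By Proposition \ref{mu} we have $D(h)=c\mu=D(c\gamma)$ for some
$c\in K^M_*(k)/2$. Since $D$ is injective, $h=c\gamma$, so the element is
$c\cdot\ua$. If $b\in K^M_*(k)/2$ and $b\cdot\ua=0$, then $b\gamma=0$. Hence
$b\mu=D(b\gamma)=0$, and $b\in N$ by Proposition \ref{mu}. \qed

\section{Passage to quadratic points}\label{three}
In this section $k$ is any field of characteristic different from $2$. Let
$\psi$ be a nondegenerate quadratic form on a $k$-space $U$ of dimension at
least $2$, scaled so that it represents $1$. For an extension $F/k$ define
an ideal $J(F)$ of $K^M_*(F)/2$ as follows. If $\psi_F$ is isotropic, $J(F)$
is the whole ring. Otherwise it is generated by the elements $\{\psi(w)\}$
with $0\ne w\in U_F$.

\begin{theorem}\label{norm}
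For every finite extension $E/k$ one has $N_{E/k}(J(E))\subset J(k)$.
Moreover, the norms from all closed points of the quadric $\psi=0$, and the
norms from its points of degree at most $2$, generate the same subgroup of
$K^M_*(k)/2$, namely $J(k)$.
\end{theorem}

Together with Theorem \ref{main} this gives the main theorem of \cite{OVV},
which is stated there in characteristic zero.

\begin{theorem}\label{final}
Let $k$ be a field of characteristic different from $2$ and let
$a_1,\dots,a_n\in k^*$. For every integer $i$ the sequence
$$
\bigoplus_{\substack{x\in(\qa)_{(0)}\\ [k(x):k]\le2}}K^M_i(k(x))/2\to
K^M_i(k)/2\stackrel{\cdot\ua}{\to}K^M_{i+n}(k)/2\to K^M_{i+n}(k(\qa))/2
$$
is exact. If $\ua\ne0$, the annihilator of $\ua$ in $K^M_*(k)/2$ is
generated, as an ideal, by the classes of the nonzero values of $\varphi$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{norm} to $\psi=\varphi$. The quadrics $\varphi=0$ and
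$\qa$ have points over the same fields, so the image of the first arrow is
$N=J(k)$. For perfect $k$ the result now follows from Theorem \ref{main}.

In general we apply the perfect case to the perfect closure of $k$. Its
finite subextensions $E/k$ have odd degree, so $N_{E/k}(y_E)=y$ for all
$y\in K^M_*(k)/2$. If $y\cdot\ua=0$, then $y_E\in J(E)$ for some such $E$,
and therefore $y\in J(k)$. If $y$ vanishes over $k(\qa)$, then
$y_E=c\cdot\ua$ for some such $E$ and some $c\in K^M_*(E)/2$, and therefore
$y=N_{E/k}(c)\cdot\ua$.
\end{proof}

It remains to prove Theorem \ref{norm}. We may assume that $\psi$ is
anisotropic, since otherwise both assertions are trivial. We shall use the
residue maps $\partial_x$ at the closed points of $\PP^1$ and the reciprocity
law of Bass and Tate (\cite{BT}, see also \cite[Ch.~7]{GS}):
\begin{equation}\label{rec}
\sum_{x}N_{k(x)/k}(\partial_xz)=0\qquad\text{for all }z\in K^M_*(k(t))/2 .
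\end{equation}

\begin{lemma}\label{res}
Let $z=\{\psi(w),g_1,\dots,g_i\}$, where $w\in U[t]$ and $g_l\in k[t]$ are
nonzero. Then $\partial_xz\in J(k(x))$ for every closed point $x$ of $\PP^1$.
If $x\in\af$ and $\partial_xz\ne0$, then either $x$ is a zero of some $g_l$,
or $x$ is a zero of $\psi(w)$ and $\psi$ is isotropic over $k(x)$.
\end{lemma}
\begin{proof}
If $\psi$ is isotropic over $k(x)$, both claims are clear, because a symbol
of units has zero residue. Otherwise, multiply $w$ by a power of a local
parameter to obtain a vector $w'$ which is regular and nonzero at $x$. Then
$\psi(w')$ is a unit at $x$ and differs from $\psi(w)$ by a square. Hence
$\partial_xz=\{\psi(w'(x))\}\cdot\partial_x\{g_1,\dots,g_i\}$, which gives
both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
A finite extension is a tower of simple ones. So for the first assertion it
suffices to treat $E=k(x)$, where $x$ is a closed point of $\af$. Let $p$ be
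the minimal polynomial of $x$ and let $e$ be its degree. We argue by
induction on the number
$$
\nu(x)=\begin{cases}
e&\text{if $\psi$ is isotropic over $k(x)$,}\\
2e-1&\text{otherwise.}
\end{cases}
$$
It is enough to write each of a set of generators of the group $J(E)$ as
$\partial_xz$, where $z$ is as in Lemma \ref{res} and all other points
$x'\in\af$ with $\partial_{x'}z\ne0$ satisfy $\nu(x')<\nu(x)$. Indeed, the
terms of (\ref{rec}) at these points and at infinity then lie in $J(k)$, by
Lemma \ref{res} and induction. Hence so does the term at $x$.

The polynomials of degree at most $e/2$ give a subspace $L\subset E$ of
dimension greater than $e/2$. For $b\in E^*$ we have $L\cap bL\ne0$, so $b$
is a quotient of two elements of $L$. Therefore the group $K^M_*(E)/2$ is
generated by the symbols $\{f_1(x),\dots,f_i(x)\}$, $i\ge0$, where the $f_l$
are nonzero polynomials of degree at most $e/2$. Every zero $x'$ of such a
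polynomial has $\nu(x')\le e-1<\nu(x)$. By Lemma \ref{res}, the only other
points $x'$ to be checked for the symbols $z$ below are zeros of $\psi(w)$
over which $\psi$ is isotropic. For these, $\nu(x')=\deg x'$.

Suppose that $\psi_E$ is isotropic. Choose $w\in U[t]$ of degree less than
$e$ such that $w(x)$ is a nonzero isotropic vector. Then $\psi(w)=pg$ with
$g\ne0$ and $\deg g\le e-2$. The symbol $z=\{\psi(w),f_1,\dots,f_i\}$ has
residue $\{f_1(x),\dots,f_i(x)\}$ at $x$. The other zeros of $\psi(w)$ have
degree at most $e-2<\nu(x)$, as required.

Suppose that $\psi_E$ is anisotropic. Then the group $J(E)$ is generated by
the symbols $\{\psi(w(x)),f_1(x),\dots,f_i(x)\}$ with $w\ne0$ of degree less
than $e$. Such a symbol is the residue at $x$ of
$z=\{\psi(w),p,f_1,\dots,f_i\}$. The zeros of $\psi(w)$ have degree at most
$2e-2<\nu(x)$. This completes the induction.

In particular, the norms from all closed points of the quadric lie in
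$J(k)$. Conversely, let $0\ne w\in U$. Choose a plane in $U$ which contains
$w$ and a vector on which $\psi$ takes the value $1$. On this plane $\psi$ is
the norm form of a quadratic extension $E/k$, and the plane cuts out a point
of the quadric with residue field $E$. Thus $\psi(w)$ is a norm from $E$. By
the projection formula, so is every multiple of $\{\psi(w)\}$. Hence $J(k)$
is generated by norms from points of degree $2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
H.~Bass and J.~Tate, {\it The Milnor ring of a global field},
Lecture Notes in Math. {\bf 342} (1973), 349--446.

\bibitem{DI}
D.~Dugger and D.~C.~Isaksen, {\it The Hopf condition for bilinear forms over
arbitrary fields}, Ann. of Math. {\bf 165} (2007), 943--964.

\bibitem{EL}
R.~Elman and T.~Y.~Lam, {\it Pfister forms and K-theory of fields},
J. Algebra {\bf 23} (1972), 181--213.

\bibitem{GS}
P.~Gille and T.~Szamuely, {\it Central simple algebras and Galois
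cohomology}, Cambridge University Press, 2006.

\bibitem{Lam}
T.~Y.~Lam, {\it Introduction to quadratic forms over fields},
Grad. Stud. Math. {\bf 67}, Amer. Math. Soc., 2005.

\bibitem{MVW}
C.~Mazza, V.~Voevodsky and C.~Weibel, {\it Lecture notes on motivic
cohomology}, Clay Math. Monographs {\bf 2}, Amer. Math. Soc., 2006.

\bibitem{MS}
A.~Merkurjev and A.~Suslin, {\it Motivic cohomology of the simplicial motive
of a Rost variety}, J. Pure Appl. Algebra {\bf 214} (2010), 2017--2026.

\bibitem{OVV}
D.~Orlov, A.~Vishik and V.~Voevodsky, {\it An exact sequence for $K^M_*/2$
with applications to quadratic forms}, Ann. of Math. {\bf 165} (2007),
1--13; arXiv:math/0101023.

\bibitem{SV}
A.~Smirnov and A.~Vishik, {\it Subtle characteristic classes},
arXiv:1401.6661.

\bibitem{Vi}
A.~Vishik, {\it Isotropic motives}, J. Inst. Math. Jussieu {\bf 21} (2022);
arXiv:1904.09263.

\bibitem{V1}
V.~Voevodsky, {\it Reduced power operations in motivic cohomology},
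Publ. Math. IH\'ES {\bf 98} (2003), 1--57.

\bibitem{V2}
V.~Voevodsky, {\it Motivic cohomology with $\zz/2$-coefficients},
Publ. Math. IH\'ES {\bf 98} (2003), 59--104.

\bibitem{WZ}
C.~Weibel and I.~Zakharevich, {\it Principal ideals in mod-$\ell$ Milnor
$K$-theory}, J. Homotopy Relat. Struct. {\bf 12} (2017); arXiv:1507.03035.

\end{thebibliography}
\end{document}
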